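\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Logarithmic commensurability for homogeneous affine IFS]{Logarithmic commensurability for homogeneous affine IFS with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^d$ be the attractor of a homogeneous affine IFS with linear part $A$. No separation condition is assumed. We show that near its extreme point in almost every direction, $K$ is the product of a convex polyhedral cone and finitely many further factors. On each further factor, the linear part of any other homogeneous generating IFS has a power in common with $A$. If $K$ is totally disconnected, the cone is trivial and the conclusion holds for every map of every irredundant affine generating IFS. For such generating systems, this answers Open Question 2 of Feng and Wang [Adv. Math. 222 (2009), 1964--1981]. It also extends their finite generation theorem to every dimension, with finite unions of parallelepipeds as the only exceptions.
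\end{abstract}

\subjclass[2020]{28A80, 52A20}
\keywords{generating IFS, self-affine set, logarithmic commensurability, overlaps}
\maketitle

\section{Introduction}

By an \emph{iterated function system} (IFS) we mean a finite family $\Psi$ of invertible affine maps of $\R^d$, all contracting for some norm. There is exactly one nonempty compact set $K$ with $K=\bigcup_{\psi\in\Psi}\psi(K)$, the \emph{attractor}, and we say that $\Psi$ \emph{generates} $K$. The IFS is \emph{irredundant} if no proper subfamily generates $K$. It is \emph{homogeneous} if its maps share one linear part $A$. We then denote it by $Ax+D$, where $D$ is the set of translations, so that
\begin{equation}\label{series}
K=AK+D=\sum_{j\ge0}A^jD .
\end{equation}
Attractors are always assumed not to lie in an affine hyperplane.

The \emph{open set condition} (OSC) requires a nonempty bounded open set $U$ whose images $\psi(U)$ are disjoint subsets of $U$. The \emph{strong separation condition} (SSC) requires the sets $\psi(K)$ to be disjoint. Neither is assumed unless we say so.

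Feng and Wang \cite{FW} asked how far a set determines the IFSs that generate it. Their central result is the Logarithmic Commensurability Theorem. It says that if $K\subset\R$ has dimension less than one and is generated by $rx+D$ with the OSC, and if $\lambda K+b\subset K$ with $\lambda\neq0$, then $\log|\lambda|/\log|r|$ is rational. They deduced that the semigroup of homogeneous generating IFSs with the OSC is finitely generated. Their Open Question 1 asks whether two such IFSs with opposite ratios force $K$ to be symmetric. This was confirmed by Xiao \cite{Xiao} under the SSC and by Zhang \cite{Z1} in full.

Our subject is their Open Question 2, which asks for a commensurability theorem in higher dimensions, in particular for affine maps.

For similitudes with the SSC, such a theorem is due to Elekes, Keleti and M\'ath\'e \cite{EKM}. Deng and Lau proved finite generation for homogeneous systems of similitudes under the SSC \cite{DL13}. In \cite{DL17} they proved it under the OSC in two cases: when $K$ is totally disconnected, and when $\conv K$ is a polytope and some line through a vertex meets $K$ in an infinite totally disconnected set. For affine systems there are results on special families, such as Bedford--McMullen carpets \cite{AH} and integral attractors with two digits \cite{PZ}. For results on the line without separation, see \cite[Lemma 5.1]{FW} and \cite{Z2}. Related Cobham-type theorems are proved in \cite{CLR,Cob}.

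We allow every contracting matrix $A$ and every finite set $D$. For compact sets, write $X\sim Y$ if $X+F=Y+F'$ for some nonempty finite sets $F,F'$. This is an equivalence relation, and linear maps preserve it. Hence
\[
G(K)=\{B\in GL_d(\R): BK\sim K\}
\]
is a group. By \eqref{series}, it contains the linear part of every homogeneous IFS generating $K$. Our main result describes this group.

\begin{theorem}\label{main}
Let $K\subset\R^d$ be generated by $Ax+D$. There are an integer $q\ge1$, an abelian subgroup $H$ of finite index in $G(K)$ containing $A^q$, and an $H$-invariant decomposition
\[
\R^d=V_0\oplus V_1\oplus\dots\oplus V_m\qquad(m\ge0,\ \ V_1,\dots,V_m\neq\{0\})
\]
with the following properties.
\begin{enumerate}
\item[(i)] On each of $V_1,\dots,V_m$, every $B\in H$ equals an integer power of $A^q$. The space $V_0$ has a basis of common eigenvectors of $H$, with positive eigenvalues.
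\item[(ii)] Almost every linear functional has a unique maximum point $x$ on $K$, and in a neighbourhood of $x$ the set $K$ coincides with
\[
x+X_0+X_1+\dots+X_m .
\]
Here $X_i$ is a closed set containing $0$ and spanning $V_i$, and $X_0$ is a pointed convex polyhedral cone.
\item[(iii)] The convex hull of $K$ is the sum of its projections to $V_0,\dots,V_m$.
\end{enumerate}
\end{theorem}

Thus $A^q$ and $B\in H$ can fail to have a common power only if $K$ is locally a product or a cone. For Cantor sets, the second IFS need not be homogeneous.

\begin{theorem}\label{cantor}
Suppose in addition that $K$ is totally disconnected. Then $V_0=\{0\}$, and
\[
\{A^{qn_1}|_{V_1}\oplus\dots\oplus A^{qn_m}|_{V_m}: n_1,\dots,n_m\in\Z\}\cong\Z^m
\]
is a subgroup of finite index in $G(K)$. There is an integer $N\ge1$ such that every map $Bx+b$ of every irredundant IFS generating $K$ satisfies
\[
B^N=A^{k_1}|_{V_1}\oplus\dots\oplus A^{k_m}|_{V_m}
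\]
for some positive multiples $k_i$ of $q$. In particular, the eigenvalues $\alpha_j$ of $A$ and $\beta_j$ of $B$ can be ordered so that $\log|\beta_j|/\log|\alpha_j|\in\frac1N\Z$ for all $j$.
\end{theorem}

We say that $K$ has a \emph{polyhedral corner} if, near some point $x$, it coincides with $x+C$ for a pointed convex polyhedral cone $C$ with nonempty interior. A convex body is a \emph{product} if it is the sum of convex sets lying in two nonzero complementary subspaces.

\begin{theorem}\label{fg}
Suppose that $K$ has no polyhedral corner. Let $\mathcal F$ be the family of homogeneous IFSs of similitudes that generate $K$. If $\conv K$ is not a product, $\mathcal F$ may instead be the family of all homogeneous IFSs that generate $K$.
\begin{enumerate}
\item[(i)] The linear parts of any two members of $\mathcal F$ have a common positive power, and every semigroup of such linear parts is finitely generated.
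\item[(ii)] Any two members of $\mathcal F$ with the OSC have a common iterate, and every semigroup of such IFSs is finitely generated.
\end{enumerate}
\end{theorem}

Under the OSC, a theorem of Yang and Zhang \cite{YZ} identifies the sets with a polyhedral corner. The extra hypotheses of \cite{DL17} can therefore be replaced by a single exception.

\begin{corollary}\label{tiles}
Let $K$ be generated by $Ax+D$ with the OSC, and suppose that $K$ is not a finite union of translates of one parallelepiped. Then Theorem \ref{fg} applies to $K$. Moreover, if $Bx+D'$ also generates $K$, then $A^k=B^l$ on a nonzero subspace for some $k,l\ge1$.
\end{corollary}

Some parts of Feng and Wang's question are not addressed here. We do not treat sets that have no homogeneous generating IFS, or self-embeddings whose image has empty interior in $K$. An inhomogeneous second system is treated only when $K$ is totally disconnected.

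Like \cite[Lemma 2.2]{Z1} and \cite[Lemma 5.1]{FW}, the proof looks at the extreme parts of $K$, where overlaps can be controlled. Convex hulls of self-affine sets were studied in \cite{SW} and also appear in \cite{DL17,PZ}. We first show that, modulo finite sets, the edges of $\conv K$ consist of finitely many $A$-orbits and depend only on the $\sim$-class of $K$. This gives the algebraic structure of $G(K)$. We then blow $K$ up at an extreme point. Each element of a finite-index subgroup of $G(K)$ provides a digit expansion of the blow-up, and comparing these expansions gives the product structure.

Section 2 contains six lemmas and Section 3 the proofs of the theorems. Section 4 gives examples, two of which mark the limits of the symmetry theorem of \cite{Z1}. We use the following notation. A \emph{line} is a one-dimensional linear subspace. We write $X\doteq Y$ if the symmetric difference of $X$ and $Y$ is finite. For a compact set $X$ and a linear functional $\xi$, possibly zero, $X^\xi$ is the set of maximum points of $\xi$ on $X$. Note that $(\sum_i X_i)^\xi=\sum_i X_i^\xi$.

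\section{Six Lemmas}

In this section $K$ is generated by $Ax+D$. The first lemma explains why $G(K)$ also controls inhomogeneous systems.

\begin{lemma}\label{clopen}
Let $K$ be totally disconnected. Then $U\sim K$ for every nonempty clopen subset $U$ of $K$. If $\psi(x)=Bx+b$ is invertible, $\psi(K)\subset K$, and $\psi(K)$ has nonempty interior in $K$, then $B\in G(K)$.
\end{lemma}

\begin{proof}
For each $n$, the set $K$ is a finite union of translates of $A^nK$. For large $n$, none of them meets both $U$ and $K\setminus U$. So $U=A^nK+F$ with $F$ finite, and $U\sim A^nK\sim K$.

For the second claim, choose a nonempty clopen subset $U$ of $K$ inside $\psi(K)$. Then $\psi^{-1}(U)$ is also a clopen subset of $K$, and $BK\sim B\psi^{-1}(U)\sim U\sim K$.
\end{proof}

For a compact set $X$ and a line $\ell$, let $\Delta_X(\ell)$ be the set of all differences $x-y\ne0$, where $x,y\in X^\xi$ for some $\xi$ such that $X^\xi$ lies in a translate of $\ell$. Clearly $\Delta_{BX}(B\ell)=B\Delta_X(\ell)$ for invertible $B$. If $X$ is finite, then $\Delta_X(\ell)\neq\emptyset$ exactly when $\conv X$ has an edge parallel to $\ell$, where a segment counts as its own edge. We then call $\ell$ an \emph{edge direction} of $X$.

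\begin{lemma}\label{edges}
Let $X=\sum_{i\ge0}D_i$, where the $D_i$ are nonempty finite sets with $\sum_i\max_{x\in D_i}|x|<\infty$. For a line $\ell$, let $I$ be the set of $i$ such that $\ell$ is an edge direction of $D_i$. Then $\Delta_X(\ell)$ is nonempty if and only if $I$ is nonempty, and infinite if and only if $I$ is infinite. If $I$ is finite, then $\Delta_X(\ell)=\Delta_Y(\ell)$, where $Y=\sum_{i\in I}D_i$.
\end{lemma}

\begin{proof}
Let $\ell^\perp$ be the space of functionals vanishing on $\ell$. Call $\xi\in\ell^\perp$ \emph{good} if it vanishes on no vector of $\bigcup_i(D_i-D_i)$ outside $\ell$. Good functionals are dense in $\ell^\perp$. For good $\xi$, every $D_i^\xi$ lies in a translate of $\ell$, and hence so does $X^\xi$. An edge of a polytope parallel to $\ell$ is exposed by a nonempty open subset of $\ell^\perp$, and so by a good functional.

It follows that $\Delta_X(\ell)$ meets $D_i-D_i$ for each $i\in I$. Thus it is nonempty if $I$ is. It is infinite if $I$ is, because the diameters of the $D_i$ tend to $0$.

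Now let $I$ be finite. If $X^\xi$ lies in a translate of $\ell$, then $D_i^\xi$ is a point for every $i\notin I$, so $X^\xi$ is a translate of $Y^\xi$. This gives $\Delta_X(\ell)\subset\Delta_Y(\ell)$. The reverse inclusion follows by exposing the edges of $\conv Y$ parallel to $\ell$ with good functionals. Finally, $\Delta_Y(\ell)$ is finite, and it is empty if $I$ is.
\end{proof}

In Lemmas \ref{group} and \ref{product} we assume:
\begin{itemize}
\item[(N)] no quotient of two distinct eigenvalues of $A$ is a root of unity, and all real eigenvalues of $A$ are positive.
\end{itemize}
We use the Skolem--Mahler--Lech theorem in the following form \cite[Section 2.1]{EPSW}. Let $u_n=\sum_\alpha p_\alpha(n)\alpha^n$ be a finite sum, where the $p_\alpha$ are polynomials and the $\alpha$ are nonzero complex numbers, no two of which have a root of unity as their quotient. If $u_n=0$ for infinitely many $n\ge0$, then all the $p_\alpha$ vanish.

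Under (N), a linear space of matrices that contains $A^n$ for infinitely many $n\ge0$ therefore contains all integer powers of $A$. Put $W(e)=\operatorname{span}\{A^ne:n\in\Z\}$. We record three consequences.
\begin{itemize}
\item[(S1)] Any infinitely many of the vectors $A^ne$, $n\geq 0$, span $W(e)$.
\item[(S2)] A line fixed by a positive power of $A$ is an eigenline of $A$.
\item[(S3)] A linear map of an $A$-invariant subspace that commutes with a positive power of $A$ commutes with $A$.
\end{itemize}
On a subspace spanned by eigenlines of $A$, the powers $A^t$ are defined for all real $t$, since the real eigenvalues are positive.

The next lemma is the algebraic half of the proof.

\begin{lemma}\label{group}
Assume \textup{(N)}. There are an abelian subgroup $H_0\ni A$ of finite index in $G(K)$, a decomposition $\R^d=U_1\oplus\dots\oplus U_r$ into nonzero $A$-invariant subspaces, and homomorphisms $t_i:H_0\to\R$ with $t_i(A)=1$, such that:
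\begin{enumerate}
\item[(a)] every edge direction of $D$ lies in some $U_i$;
\item[(b)] if $t_i(H_0)\ne\Z$, then $U_i$ is spanned by eigenlines of $A$, and every edge direction of $D$ in $U_i$ is an eigenline;
\item[(c)] $B=A^{t_i(B)}$ on $U_i$ for all $B\in H_0$;
\item[(d)] for some $B_0\in H_0$, the numbers $\tau_i=t_i(B_0)$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: two invariants.} Let $\mathcal P$ be the set of lines $\ell$ for which $\Delta_K(\ell)$ is infinite, and let $\mathcal E$ be the union of all the finite sets $\Delta_K(\ell)$. The corresponding objects for $BK$ are $B\mathcal P$ and $B\mathcal E$. By Lemma \ref{edges}, adding a finite set to $K$ or to $BK$ leaves the first object unchanged and alters the second by a finite set. Hence
\begin{equation}\label{inv}
B\mathcal P=\mathcal P\quad\text{and}\quad B\mathcal E\doteq\mathcal E\qquad\text{for all }B\in G(K).
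\end{equation}

A line $\ell$ is an edge direction of $A^jD$ exactly when $A^{-j}\ell$ is one of the finitely many edge directions of $D$. By (S2), this can happen for infinitely many $j\in\Z$ only if $\ell$ is an eigenline. So $\mathcal P$ is the finite set of edge directions of $D$ that are eigenlines.

Every other line that meets $\mathcal E$ has the form $A^n\ell$, where $n\ge0$ and $\ell\notin\mathcal P$ is an edge direction of $D$. For such an $\ell$, let $J$ be the finite set of $j\in\Z$ for which $\ell$ is an edge direction of $A^jD$, and put $Y=\sum_{j\in J}A^jD$. By Lemma \ref{edges}, $\Delta_Y(\ell)$ is finite and nonempty, and $\Delta_K(A^n\ell)=A^n\Delta_Y(\ell)$ for all large $n$. Therefore
\begin{equation}\label{orbits}
\mathcal E\doteq\{A^ne: n\ge0,\ e\in E\},
\end{equation}
where $E$ is a finite set of nonzero vectors that meets every edge direction of $D$ outside $\mathcal P$.

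We call the lines in $\mathcal P$ and the spaces $W(e)$, $e\in E$, the \emph{blocks}. They are $A$-invariant, and each edge direction of $D$ lies in a block. Their sum thus contains $D-D$ and $K-K$, so it is $\R^d$.

\medskip\noindent\textbf{Step 2: the action on a block.} Let $B\in G(K)$ and $e\in E$. By \eqref{inv} and \eqref{orbits}, for all large $n$ we can write
\begin{equation}\label{match}
BA^ne=A^{s(n)}e_n,\qquad s(n)\ge0,\quad e_n\in E.
\end{equation}
Some $e'$ occurs as $e_n$ infinitely often, and then $BW(e)=W(e')$ by (S1). So $G(K)$ permutes the blocks.

Suppose that $B$ fixes $W=W(e)$. Among any $\#E+1$ consecutive vectors $e_n$, two are equal. Hence there is $k\ge1$ such that $e_{n+k}=e_n$ for infinitely many $n$. For these $n$, the vector $v=BA^ne$ satisfies
\[
A^{s(n+k)-s(n)}v=BA^kB^{-1}v.
\]
The norm of the right side is comparable to $|v|$, uniformly in $n$. Since $\|A^s\|\to0$ as $s\to+\infty$, the integers $s(n+k)-s(n)$ are bounded. One value $k'$ occurs infinitely often, so $BA^k-A^{k'}B$ annihilates infinitely many $A^ne$. By (S1), it vanishes on $W$. Taking determinants on $W$ gives $k'=k$. By (S3), $B$ commutes with $A$ on $W$.

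Now \eqref{match} shows that $A^{-s}Be\in E$ for some integer $s$. A linear map of $W$ that commutes with $A$ is determined by its value at $e$. So, in the group of restrictions $B|_W$, the powers of $A|_W$ have index at most $\#E$.

\medskip\noindent\textbf{Step 3: the decomposition.} Let $H_0$ consist of those $B\in G(K)$ that act on each block $W(e)$ as an integer power of $A$, and on each line of $\mathcal P$ as a positive scalar. It contains $A$, and it has finite index by Step 2. It is abelian because the blocks span $\R^d$. On each block $W$ we have $B=A^{t_W(B)}$ for a homomorphism $t_W:H_0\to\R$, which is integer-valued unless $W\in\mathcal P$.

Let $t_1,\dots,t_r$ be the distinct homomorphisms that occur, and let $U_i$ be the sum of the blocks with $t_W=t_i$. Then (a) and (c) hold. For (d), choose for each pair $i\neq k$ an element on which $t_i\ne t_k$. Take a product of powers of these elements whose vector of exponents avoids finitely many hyperplanes.

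Split $\mathbb C^d$ into the joint generalized eigenspaces of $A$ and $B_0$. By (c), the pairs of eigenvalues $(\alpha,\beta)$ that occur in $U_i$ satisfy $|\beta|=|\alpha|^{\tau_i}$. Since $0<|\alpha|<1$, no pair occurs for two values of $i$. So the sum of the $U_i$ is direct. Finally, if $t_i(H_0)\neq\Z$, then all blocks in $U_i$ belong to $\mathcal P$, which gives (b).
\end{proof}

If $E_j$, $j\in\Z$, are sets containing $0$, we write $\sum_{j\in\Z}E_j$ for the increasing union of the sets $\sum_{j\ge-n}E_j$. The following lemma produces the cone in Theorem \ref{main}.

\begin{lemma}\label{cone}
Let $M$ be a diagonalizable linear map with eigenvalues in $(0,1)$. Let $E\ni0$ be a finite set, and suppose that the convex cone $C$ generated by $E$ is pointed and is also generated by eigenvectors of $M$. Put $X=\sum_{j\in\Z}M^jE$. If $M^tX=X$ for a dense set of real $t$, then $X=C$.
\end{lemma}

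\begin{proof}
Each $M^t$ preserves $C$ and each face of $C$, so $X\subset C$. Write $X=\Lambda+X'$, where $X'=\sum_{j\ge0}M^jE$ is compact and $\Lambda$ consists of the finite sums over $j<0$. As $C$ is pointed, some functional $\eta$ satisfies $\eta(y)\ge|y|$ on $C$. Therefore $\Lambda\cap\{\eta\le R\}$ is finite for every $R$. In particular $X$ is closed, and so $M^tX=X$ for all real $t$.

We use induction on $\dim C$, the case $C=\{0\}$ being trivial, and work in the span of $C$. A convergent sum of elements of $C$ lies in a face $C'$ only if all its terms do. So $X\cap C'=\sum_{j\in\Z}M^j(E\cap C')$. The inductive hypothesis applies to $E\cap C'$ for every proper face $C'$, and gives
\[
\partial C\subset X.
\]

Consider the sets $(y+\Pi)\cap(y'+\Pi')$, where $y,y'\in\Lambda$ and $\Pi\ne\Pi'$ are hyperplanes spanned by facets of $C$. They are countably many and have codimension two. Hence the orbit $\{M^tx:t\in\R\}$ of almost every $x$ avoids all of them. Since $X$ is closed, it suffices to show that each such $x$ in the interior of $C$ belongs to $X$.

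The set $Q=(\Lambda\setminus\{0\})+C$ is closed and omits $0$, so $M^tx\notin Q$ for large $t$. For $y\in\Lambda\setminus\{0\}$ and large $s$ we have $x-M^sy\in C$, and so $M^{-s}x\in Q$. Let $t$ be the largest number with $w=M^tx\in Q$. Then $w$ is not interior to $Q$. Thus, for nonzero $y\in\Lambda$,
\begin{equation}\label{first}
w-y\in C\quad\Longrightarrow\quad w-y\in\partial C.
\end{equation}
Choose a nonzero $y\in\Lambda$ with $w-y\in C$. As $\partial C\subset X$, we can write $w-y=y'+z$ with $y'\in\Lambda$ and $z\in X'$.

Suppose that $y'\ne0$. By \eqref{first}, both $w-y=y'+z$ and $w-y'=y+z$ lie in facets of $C$. By the choice of $x$, they lie in the same facet. This facet then contains $y$, $y'$ and $z$, and hence $w$. That is impossible, because $w$ is interior to $C$. So $y'=0$ and $w=y+z\in X$, which gives $x\in X$.
\end{proof}

We come to the geometric half of the proof.

\begin{lemma}\label{product}
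Assume \textup{(N)} and keep the notation of Lemma \ref{group}. Almost every functional $\xi$ has a unique maximum point $x$ on $K$, and there are closed sets $T_i$ with $0\in T_i\subset U_i\cap\{\xi\le0\}$ such that
\[
K-x\subset T_1+\dots+T_r,
\]
with equality in a neighbourhood of $0$. If $t_i(H_0)$ is dense in $\R$, then $T_i$ is a pointed convex polyhedral cone.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the projection to $U_i$ along the other summands. Choose a countable subgroup $\Gamma$ of $H_0$ containing $A$ and $B_0$, such that $t_i(\Gamma)$ is dense whenever $t_i(H_0)$ is. For each $B\in\Gamma$, fix finite sets with
\begin{equation}\label{FB}
BK+F_B=K+F_B'.
\end{equation}
Let $Z$ be the countable set of all nonzero vectors $Bv$ and $\pi_iBv$, where $B\in\Gamma$ and $v$ is a difference of two points of $D$ or of one of these finite sets. Almost every $\xi$ satisfies
\begin{equation}\label{generic}
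\xi(v)\ne0\quad\text{and}\quad\lim_{s\to+\infty}|\xi(A^{-s}v)|=\infty\qquad\text{for all }v\in Z.
\end{equation}
Here $s$ runs over the integers, and over the reals if $v$ is a sum of eigenvectors of $A$. For integer $s$ this follows from the Borel--Cantelli lemma. Indeed, $|A^{-s}v|$ grows exponentially, so the $\xi$ in a fixed ball with $|\xi(A^{-s}v)|\le s$ form a set of exponentially small measure. For real $s$ it suffices that $\xi$ be nonzero on the nonzero component of $v$ with the smallest eigenvalue.

Fix such a $\xi$. If $\xi$ has a unique maximum point on $X$, let $[X]$ be the translate of $X$ with that point at $0$. This operation commutes with sums. By \eqref{generic}, it is defined for all the sets to which we apply it.

\medskip\noindent\textbf{Step 1: the blow-up and its expansions.} Put
\[
T=\bigcup_{n\ge0}[A^{-n}K]=\sum_{j\in\Z}[A^jD].
\]
On the nonzero points of $[A^jD]$, the values of $\xi$ are negative, and they tend to $-\infty$ as $j\to-\infty$. So in each half-space $\{\xi\ge-R\}$ the set $T$ coincides with some $[A^{-n}K]$, and for small $R>0$ it coincides with $[K]$. Thus $T$ is closed, contains $K-x$, and equals $K-x$ near $0$.

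For $B\in\Gamma$, equation \eqref{FB} gives
\[
[A^{-n}BK]+[A^{-n}F_B]=[A^{-n}K]+[A^{-n}F_B'].
\]
All four sets contain $0$ and lie in $\{\xi\le0\}$. Given $R$, the nonzero points of the two finite sets lie in $\{\xi<-R\}$ for all large $n$. For these $n$, the sets $[A^{-n}BK]$ and $[A^{-n}K]$ agree in $\{\xi\ge-R\}$. Since $A$ and $B$ commute, letting $n\to\infty$ and then $R\to\infty$ yields
\begin{equation}\label{expand}
T=\sum_{j\in\Z}[BA^jD]\qquad\text{for every }B\in\Gamma.
\end{equation}

A polytope with a vertex at $0$ lies in the cone generated by its edges at $0$. For $\conv[BA^jD]$, each of these edges lies in some $U_i$ by Lemma \ref{group}(a), and it lies in $\{\xi\le0\}$. Hence
\begin{equation}\label{sign}
\xi(\pi_iz)\le0\qquad\text{for all }z\in[BA^jD]\text{ and all }i.
\end{equation}

\medskip\noindent\textbf{Step 2: $T$ is a product.} We may assume $r\geq2$. For $n\ge1$, partition $\Z$ into sets $J_1(n),\dots,J_r(n)$, putting $j$ in $J_k(n)$ for a $k$ that minimizes $|j-n\tau_k|$. Since the $\tau_i$ are distinct, there is $c>0$ such that
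\[
|j-n\tau_i|\ge cn\qquad\text{for }j\in J_k(n),\ i\ne k.
\]
Let $y\in T$. For each $n$, use \eqref{expand} with $B=B_0^{-n}$ to write $y=\sum_jz_j$ with $z_j\in[B_0^{-n}A^jD]$. Put $y_{k,n}=\sum_{j\in J_k(n)}z_j$. We claim that
\begin{equation}\label{window}
y_{k,n}\to\pi_ky\qquad\text{as }n\to\infty.
\end{equation}

We have $\pi_iz_j=A^{j-n\tau_i}\pi_iv_j$ for some $v_j\in D-D$. Let $i\ne k$ and $j\in J_k(n)$. By \eqref{sign}, $|\xi(\pi_iz_j)|\le|\xi(y)|$. For large $n$, \eqref{generic} therefore forces $\pi_iz_j=0$ whenever $j-n\tau_i\le-cn$. The remaining $j\in J_k(n)$ satisfy $j-n\tau_i\ge cn$, and the sum of their terms $\pi_iz_j$ is exponentially small in $n$. So $\pi_iy_{k,n}\to0$ for all $i\ne k$. As $\sum_ky_{k,n}=y$, this proves \eqref{window}.

Now take any $y^1,\dots,y^r\in T$. The sets $J_k(n)$ are disjoint, so $\sum_ky^k_{k,n}\in T$ by \eqref{expand}. Since $T$ is closed, \eqref{window} gives $\sum_k\pi_ky^k\in T$. Hence $T=T_1+\dots+T_r$ with $T_i=\pi_iT=T\cap U_i$.

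\medskip\noindent\textbf{Step 3: the cones.} Suppose that $t_i(H_0)$ is dense. Let $E=\pi_i[D]$, and let $C$ be the cone generated by those edges of $\conv[D]$ at $0$ that lie in $U_i$. Then $E\subset C$, and $E$ contains the endpoints of these edges, so $E$ generates $C$. The edges lie in eigenlines by Lemma \ref{group}(b). Also $\xi<0$ on $C\setminus\{0\}$, so $C$ is pointed.

Let $B\in\Gamma$ and $s=j+t_i(B)$. The set $A^sE\subset C$ has $0$ as its unique maximum point for $\xi$. The set $\pi_i[BA^jD]$ is a translate of it, and has $0$ as a maximum point by \eqref{sign}. So the two sets are equal. Projecting \eqref{expand}, we obtain
\[
T_i=\sum_{j\in\Z}A^{j+t_i(B)}E\qquad\text{for every }B\in\Gamma.
\]
Thus $T_i=\sum_{j\in\Z}A^jE$, and $A^tT_i=T_i$ for all $t\in t_i(\Gamma)$. Lemma \ref{cone} gives $T_i=C$.
\end{proof}

The last lemma is needed only for Theorem \ref{fg}(ii). Its proof uses a Hausdorff-type measure adapted to $A$, as in He and Lau \cite{HL}.

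\begin{lemma}\label{digits}
If $Ax+D$ and $Ax+D'$ both generate $K$ and satisfy the OSC, then $D=D'$.
\end{lemma}

\begin{proof}
We may assume $p=\#D\le p'=\#D'$. Fix a ball $O\supset K$, and define
\[
\mathcal H(Y)=\lim_{n\to\infty}\inf\Big\{\sum_kp^{-n_k}: Y\subset\bigcup_k(x_k+A^{n_k}O),\ n_k\ge n\Big\}.
\]
This is a metric outer measure, and hence a Borel measure. It is translation invariant, and it satisfies $\mathcal H(AY)=\mathcal H(Y)/p$ and $\mathcal H(K)\le1$.

Let $U$ be an open set as in the OSC for $Ax+D'$. If $A^nx+a$ and $A^nx+a'$ are the compositions given by two distinct words of length $n$ in this system, then $A^{-n}(a-a')\notin U-U$. As $U-U$ is a neighbourhood of $0$, a translate of $A^nO$ meets at most $L$ of the pieces $A^nK+a$, with $L$ independent of $n$. The self-affine probability measure of $Ax+D'$ with equal weights thus gives such a translate mass at most $L(p')^{-n}$. Therefore $\mathcal H(K)\ge L^{-1}(p'/p)^n$ for all $n$. It follows that $p=p'$ and $\mathcal H(K)>0$.

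Let $\nu=\mathcal H|_K$. Then
\[
\nu\le\sum_{a\in D}\mathcal H|_{AK+a}=\frac1p\sum_{a\in D}\delta_a*A_*\nu ,
\]
and equality holds because the total masses agree. The same identity holds for $D'$. The Fourier transform of $A_*\nu$ does not vanish near $0$. So $\sum_{a\in D}e^{i\xi(a)}=\sum_{a\in D'}e^{i\xi(a)}$ for small $\xi$, and hence $D=D'$.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The multiplicative group generated by the eigenvalues of $A$ has a finite torsion subgroup, say of order $h$. Put $q=2h$. If $(\alpha/\alpha')^q$ is a root of unity for two eigenvalues $\alpha,\alpha'$, then $(\alpha/\alpha')^h=1$. In particular, if $\alpha^q$ is real, then $\alpha^h$ is real and $\alpha^q>0$. So $A^q$ satisfies (N). We apply Lemmas \ref{group} and \ref{product} to the $q$-th iterate of $Ax+D$.

Each group $t_i(H_0)$ contains $\Z$. It is either dense in $\R$ or contains $\Z$ with finite index. Let $V_0$ be the sum of the $U_i$ of the first kind, and let $V_1,\dots,V_m$ be the $U_i$ of the second kind. Let $H$ be the subgroup of $H_0$ on which all the $t_i$ of the second kind take integer values. It has finite index and contains $A^q$, and (i) follows from Lemma \ref{group}.

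For (ii), let $X_0$ be the sum of the cones $T_i$ of the first kind, and let $X_1,\dots,X_m$ be the remaining $T_i$. Their sum contains $K-x$, which spans $\R^d$, so each $X_i$ spans $V_i$.

Finally, $T_i\subset\{\xi\le0\}$ shows that $x$ maximizes every $\xi\circ\pi_i$ on $K$. Thus $\max_K\xi=\sum_i\max_{\pi_iK}\xi$ for almost every $\xi$, and so for all $\xi$ by continuity. A compact convex set is determined by its support function, so $\conv K=\sum_i\pi_i\conv K$. This implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
Since $K$ contains no segment, Theorem \ref{main}(ii) gives $V_0=\{0\}$. By (i), $H$ is contained in the displayed copy of $\Z^m$. We show that this copy lies in $G(K)$.

Near $0$, each $X_i$ is a closed subset of the totally disconnected set $K-x$. So $0$ has arbitrarily small compact open neighbourhoods $Y_i$ in $X_i$. Put $Y=Y_1+\dots+Y_m$. If the $Y_i$ are small, then $x+Y$ is a clopen subset of $K$. Lemma \ref{clopen} gives $Y\sim K$, and hence $A^qY\sim Y$. Projecting to $V_i$, we get $A^qY_i\sim Y_i$. Let $B_i$ equal $A^q$ on $V_i$ and the identity on the other summands. Adding the sets $Y_k$, $k\neq i$, to both sides gives $B_iY\sim Y$. So $B_i\in G(K)$, as required.

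Let $N$ be the factorial of the index of $H$ in $G(K)$, and let $\psi(x)=Bx+b$ belong to an irredundant IFS generating $K$. The images of $K$ under the other maps form a closed proper subset of $K$, so $\psi(K)$ has nonempty interior in $K$. By Lemma \ref{clopen}, $B\in G(K)$, and so $B^N\in H$. This is the stated formula. The exponents are positive because $B$ is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
Let $G'\subset G(K)$ be the group generated by the linear parts of the members of $\mathcal F$. Let $Ax+D$ be any member, and apply Theorem \ref{main} to it. As $K$ has no polyhedral corner, $m\ge1$. We claim that the powers of $A$ have finite index in $G'$.

If $\conv K$ is not a product, then $\R^d=V_1$ by (iii), so $H$ consists of the powers of $A^q$. Otherwise $G'$ consists of similitudes. Let $B\in G'\cap H$, and choose $n$ such that $B'=BA^{-qn}$ is the identity on $V_1$. Then $B'$ is an isometry. On $V_2,\dots,V_m$ it is a power of a contraction, and on $V_0$ it is diagonalizable with positive eigenvalues. So $B'$ is the identity. This proves the claim in both cases.

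It follows that any other linear part $B$ satisfies $B^l=A^k$ with $l\ge1$, and comparing determinants gives $k\ge1$. Now let $\Sigma$ be a semigroup of linear parts, and choose $A\in\Sigma$. Then $\Sigma$ meets only finitely many cosets $g\langle A\rangle$. Since $|\det|<1$ on $\Sigma$, each of these intersections has an element of largest absolute determinant. These elements and $A$ generate $\Sigma$. This proves (i).

Iterates of an IFS with the OSC satisfy the OSC. By Lemma \ref{digits}, a homogeneous generating IFS with the OSC is determined by its linear part. So (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{tiles}]
Suppose that $K$ has a polyhedral corner. Then it has nonempty interior, so $\#D\,|\det A|\ge1$. The OSC gives the reverse inequality. Thus $K$ is a self-affine tile, that is, a homogeneous attractor with nonempty interior and $\#D\,|\det A|=1$. By \cite[Theorem 1.2]{YZ}, a self-affine tile with a polyhedral corner is a finite union of translates of a parallelepiped. This case was excluded.

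Hence $K$ has no polyhedral corner. So Theorem \ref{fg} applies, and $m\ge1$ in Theorem \ref{main}. Some positive power $B^l$ lies in $H$, and it agrees on $V_1$ with a power $A^k$. Both maps are contractions, so $k\ge1$.
\end{proof}

\section{Three Examples}

\begin{example}
Both exceptions in Theorem \ref{fg} are needed. A cube is generated, with the OSC, by homotheties of ratio $1/n$ for every $n\ge2$. The square of the middle-third Cantor set is generated, with the SSC, with linear part $\operatorname{diag}(3^{-a},3^{-b})$ for all integers $a,b\ge1$. In neither case is the resulting semigroup finitely generated.
\end{example}

By \cite{Z1}, if a subset of the line is generated with the OSC with ratios $r$ and $-r$, then their quotient is the linear part of a symmetry of the set. This does not extend to general orthogonal quotients, and it needs a hypothesis on overlaps.

\begin{example}
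For a set $I$ of nonnegative integers, put $S(I)=\sum_{k\in I}\{0,3^{-k}\}$. Let $I_1=\{0,1,2,\dots\}$ and $I_2=I_1\setminus\{1\}$. For $a,b\in\{1,2\}$, the set $I_b+2$ is a cofinite subset of $I_a$. So $S(I_a)$ is a finite disjoint union of translates of $S(I_b)/9$. Let $J$ exchange the two coordinates of $\R^2$. Then $K=S(I_1)\times S(I_2)$ is generated, with the SSC, with either of the linear parts $\mathrm{Id}/9$ and $J/9$. The two factors have different diameters, so $JK$ is not a translate of $K$.
\end{example}

\begin{example}
Let $Q=\{0,1,3\}$ and $r=1/100$. Put $S=\sum_{k\ge1}r^k(Q-Q)$ and $K=Q+S$. Since $S=-S=r(Q-Q)+rS$, we have
\[
K=rK+(Q-rQ)=-rK+(Q+rQ).
\]
The convex hull of $S$ is $[-1/33,1/33]$, so the only possible centre of symmetry of $K$ is $3/2$. But $1\in K$ and $2\notin K$. Thus $K$ is generated with opposite ratios and is not symmetric. Compare the remark on self-similar measures in \cite[Section 6]{FW}.
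\end{example}

\end{document}
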